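# All-loop leading-$N_F$ QCD helicity amplitudes for $q\bar q\to W^\pm\gamma$ and $q\bar q\to Z^0\gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for the production of a massive gauge boson and a photon rely on two-loop QCD amplitudes with massless quarks. We derive the $C_FN_F^{\,n-1}$ term of the $n$-loop helicity amplitudes for every $n$, including the leptonic decay. For $W^\pm\gamma$ production this is the complete first correction in the $1/N_F$ expansion. The bare amplitudes are obtained exactly in the dimensional regulator, as two-fold Euler integrals. The finite remainders follow from a closed generating function, and at every loop order they contain only logarithms and the classical polylogarithms ${\rm Li}_k(1-q^2/s_{ij})$. We determine their large-order growth. The same function yields the top-quark contribution to the two-loop $W^\pm\gamma$ amplitudes, with exact mass dependence, as a one-fold integral.

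## 1. Introduction

Final states with a $W^\pm$ or $Z^0$ boson and a photon are among the main tools for constraining trilinear gauge couplings at hadron colliders. Their cross sections are known at next-to-next-to-leading order in QCD [1]. The virtual input to these predictions is the set of two-loop helicity amplitudes of Gehrmann and Tancredi [2], computed for massless quarks with the methods of [3].

The two-loop amplitudes have since been extended to two off-shell bosons [4]. At three loops, results exist for $q\bar q\to\gamma\gamma$ [5] and for $V$+jet production, first in the planar limit [6] and recently in full colour [7]. The latter implicitly contain abelian parts of the three-loop $Z^0\gamma$ amplitude, among them its $N_F^2$ term. The $W^\pm\gamma$ amplitude needs more information, because the two orderings of the bosons on the quark line carry different charges. Two-loop heavy-quark contributions to $Z^0\gamma$ production [8] and light-quark bubbles in multi-photon production [9] have been computed numerically. We are not aware of a three-loop result for $W^\pm\gamma$, or of a result beyond three loops for either process.

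In this paper we compute one gauge-invariant colour structure, $C_FN_F^{\,n-1}$, at all loop orders $n$ and for all helicities. The bare amplitudes are given in (4.1)–(4.2) and the finite remainders in (4.4)–(4.10). We also add the top-quark loop to the two-loop $W^\pm\gamma$ amplitudes. We do not obtain the other colour structures beyond two loops, or the singlet terms of $Z^0\gamma$ production.

We use the standard treatment of bubble chains [10]. The quark form factor is known in this limit [11], as is the scalar box integral with a non-integer propagator power [12]. Removing infrared singularities by subtracting a form factor is an idea used in [13], and our treatment of quark masses follows [14]. What is new here is the evaluation of the full four-point helicity amplitudes.

Section 2 sets up the helicity decomposition and Section 3 evaluates the diagrams. Section 4 contains the results, Section 5 the checks and Section 6 our conclusions. The appendices treat the four-dimensional integrals, massive quark loops and an application to $V$+jet production.

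## 2. Kinematics and helicity structure

We take the antiquark ($p_1$), the quark ($p_2$) and the photon ($p_3$) to be incoming. The vector boson carries $q=p_1+p_2+p_3=p_5+p_6$, and
$$s=s_{12},\qquad t=s_{13},\qquad r=s_{23},\qquad q^2=s+t+r .$$
We calculate for $s,t,r<0$ and continue to physical kinematics at the end. Loop momenta have $d=4-2\epsilon$ dimensions and external states have four. We write $\hat p=p_\mu\gamma^\mu$, $\bar x=1-x$ and $\langle ij\rangle[ji]=s_{ij}$.

It suffices to consider the quark spinors $\bar v=[1|$, $u=|2\rangle$, a photon of positive helicity and the lepton current $\hat L=|5\rangle[6|+|6]\langle5|$. The other helicities and the chiral couplings follow as in Section 2 of [2]. The amplitude $A^+_{RR}$ of that paper equals $2\sqrt2\,\mathcal A^+/\langle13\rangle$, where
$$\mathcal A^+=\frac{\langle25\rangle}{\langle23\rangle}\Big(\langle2|1|6]\,\alpha+\langle2|3|6]\,\beta\Big)-\frac{\langle15\rangle[13][36]}{[23]}\,\gamma-\nu_+\langle5|q|6]\,\rho,\qquad \nu_+=\langle2|1|3]. \tag{2.1}$$
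The last term vanishes for physical leptons. Keeping it allows us to insert arbitrary spinors $|5\rangle$ and $|6]$. An amplitude that vanishes for $L=q$ satisfies
$$\beta=\alpha-\gamma-2q^2\rho. \tag{2.2}$$

We collect the helicity coefficients in $\Omega=(\alpha,\beta,\gamma)$, remove the electromagnetic coupling and the unit colour matrix, and expand in $a=\alpha_s/(2\pi)$. The tree-level coefficients and the charge factors $e_1,e_2$ are [2]
$$\begin{aligned}
W^\pm:&\quad \Omega^{(0)}=U_{qq'}\Big(e_{q'}-\frac{t}{t+r}\Big)(1,1,0), && e_1=U_{qq'}e_{q'},\quad e_2=U_{qq'}e_q,\\
Z^0,\gamma^*:&\quad \Omega^{(0)}=e_q\,(1,1,0), && e_1=e_2=e_q ,
\end{aligned}$$
where $U_{qq'}$ is the CKM matrix element. From now on, $\Omega^{(n)}$ denotes the $C_FN_F^{\,n-1}$ term of the $n$-loop coefficient.

## 3. Details of the calculation

Consider an $n$-loop diagram with $n-1$ closed quark loops, the largest number allowed by colour conservation. Shrinking these loops to points leaves a one-loop graph. The diagram therefore consists of one gluon chain with both ends on the open quark line.

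A loop of the chain that carries a single electroweak boson gives zero, by Furry's theorem or, for the axial coupling, by cancellation within massless doublets. A loop that carries both bosons gives the singlet term, which has its own charge factor and is absent for $W^\pm$.

The remaining diagrams fall into the first three classes of [2]. In class 1 the photon is adjacent to the antiquark, in class 2 it is adjacent to the quark, and in class 3 it is emitted by the $W$.

Let $a_0=(4\pi)^\epsilon e^{-\epsilon\gamma_E}\alpha_0/(2\pi)$ be the bare coupling. Each bubble multiplies the transverse gluon propagator by
$$a_0\,\frac{b\,D}{\epsilon}\,(-k^2)^{-\epsilon},\qquad b=-\frac23T_RN_F,\qquad D=\frac{6e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}=1+\frac53\epsilon+\dots$$
The $k^\mu k^\nu$ terms cancel within each class by the Ward identity, and self-energies on external legs are scaleless. The coefficient of $a_0^n$ is thus
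$$\Omega^{(n),\rm un}=C_F\Big(\frac{bD}{\epsilon}\Big)^{n-1}e^{\epsilon\gamma_E}\,\widetilde\Omega(\epsilon,n\epsilon). \tag{3.1}$$
Here $\widetilde\Omega(\epsilon,w)$ is the one-loop amplitude with quark propagators $S(\ell)=\hat\ell/\ell^2$ and gluon exchange
$$\frac12\int\frac{d^dk}{i\pi^{d/2}}\,\frac{\gamma^\lambda\otimes\gamma_\lambda}{k^2(-k^2)^{\delta}},\qquad \delta=w-\epsilon .$$
We compute it for independent $\epsilon$ and $w$, with the abbreviations
$$\eta=1-\epsilon,\quad \sigma=2-\epsilon-w,\quad \theta=\frac\sigma\eta,\quad \tau=\eta+\epsilon\theta,\quad c=\frac{\Gamma(1+w)\Gamma(1-w)\Gamma(2-\epsilon)}{\Gamma(1+\delta)\Gamma(3-\epsilon-w)} .$$

**Ward identities.** Let $E$ be the photon polarisation and $P=p_1+p_3$. The tree diagrams of classes 1 and 2 are
$$\mathcal T_1=\bar v\hat E\hat P\hat Lu/t,\qquad \mathcal T_2=-\bar v\hat L(\hat p_2+\hat p_3)\hat Eu/r .$$
Class 1 has four loop diagrams: a self-energy, two vertex corrections and a box. The quark momenta in the box are $\ell_1=k+p_1$, $\ell_3=k+P$ and $\ell_2=k-p_2$. We write the on-shell vertex at virtuality $s$ as $F\,\bar v\gamma^\mu u$.

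For $E=p_3$ we use $S(\ell_1)\hat p_3S(\ell_3)=S(\ell_1)-S(\ell_3)$. The photon vertex correction then cancels the self-energy. The box cancels the $V$ vertex correction and leaves $F\mathcal T_1$. For $L=q$ the same happens with the two vertices interchanged.

Hence the remainder $R_1$, defined as the sum of the four diagrams minus $F\mathcal T_1$, is transverse in both bosons. The same holds for $R_2$ in class 2. Class 3 is $F$ times its tree diagram, so that
$$\widetilde\Omega=F\,\Omega^{(0)}+e_1R_1+e_2R_2,\qquad R_j=(\alpha_j,\beta_j,\gamma_j). \tag{3.2}$$
Charge conjugation combined with parity exchanges the two classes, the photon helicities and $t\leftrightarrow r$. We therefore compute class 1 for both photon helicities. We choose the gauge $E\cdot p_1=0$, in which the self-energy and the photon vertex correction are multiples of $\mathcal T_1$.

**Loop integration.** Since $p_3^2=0$, the two propagators next to the photon combine into a massless one. With $\ell=k+p$, $p=p_1+xp_3$ and $\Sigma=\hat E\hat p_3$,
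$$S(\ell_1)\hat ES(\ell_3)=\int_0^1dx\left[-E\cdot\frac{\partial}{\partial p}S(\ell)+\frac{x\,\Sigma\hat\ell+\bar x\,\hat\ell\,\Sigma}{(\ell^2)^2}\right]. \tag{3.3}$$
Next we combine $k^2$ and $\ell_2^2$ with a parameter $y$, and the result with $\ell^2$ using a parameter $z$. Define
$$Q=p+yp_2,\qquad \Delta=Q^2=xt+ys+xyr,\qquad M=\eta Q-\frac{\sigma\bar y}{w}p_2,\qquad M'=Q-\frac{(\eta-w)\bar y}{w}p_2 .$$
In terms of the shifted loop momentum $l$ we have $\ell=l+\bar zQ$ and $\ell_2=l-zQ-\bar yp_2$, and the common denominator is $-l^2-z\bar z\Delta$. The $z$ integrals are therefore Beta functions. For
$$I_j^{\mu\nu}=\int\frac{d^dk}{i\pi^{d/2}}\frac{\ell^\mu\ell_2^\nu}{(-k^2)^{1+\delta}(-\ell_2^2)(-\ell^2)^j}$$
the parameter weight is $\bar y^\delta z^{j-1}\bar z^{1+\delta}$, and we find
$$\begin{aligned}
I_1^{\mu\nu}&=c\int_0^1dy\,\bar y^\delta(-\Delta)^{-w}\left[\frac{Q^\mu(Q-\sigma\bar yp_2/w)^\nu}{\Delta}-\frac{g^{\mu\nu}}{2w}\right],\\
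I_2^{\mu\nu}&=c\,\theta\int_0^1dy\,\bar y^\delta(-\Delta)^{-w}\left[-(1+w)\frac{Q^\mu M'^\nu}{\Delta^2}+\frac{g^{\mu\nu}}{2\Delta}\right].
\end{aligned}$$

An odd string $X$ of four-dimensional Dirac matrices obeys $\gamma^\lambda X\gamma_\lambda=-2X^{\rm reversed}+2\epsilon X$. From $I_1$ we then obtain the $V$ vertex with one off-shell quark,
$$\Lambda(p)=c\int_0^1dy\,\bar y^\delta(-\Delta)^{-w}\left[\frac{\hat M\hat L\hat Q}{\Delta}+\frac{\eta^2}{w}\hat L\right]u .$$
At $p=p_1$ it gives the form factor
$$F=-(-s)^{-w}\,\frac{\Gamma(1+w)\Gamma(1-w)^2}{\Gamma(3-\epsilon-w)}\;\frac{\eta(1+\eta)+\epsilon w\sigma}{w^2}. \tag{3.4}$$

For a polynomial $g(x,y)$ we introduce
$$J_1[g]=\int_0^1\!dx\,dy\,\frac{\bar y^\delta(-\Delta)^{-w}}{\Delta}\,g,\qquad J_2[g]=(1+w)\int_0^1\!dx\,dy\,\frac{\bar y^\delta(-\Delta)^{-w}}{\Delta^2}\,g ,$$
and we denote by $U[g]$ the $y$ integral in $J_1[g]$ taken at $x=1$. Let $A=t+yr$ and $B=s+xr$, so that $\Delta=xA+ys=yB+xt$. Then
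$$J_2[\Delta g]=(1+w)J_1[g], \tag{3.5}$$
$$J_2[xAg]=J_1[\partial_x(xg)]-U[g], \tag{3.6}$$
$$tJ_2[x\bar yg]=J_1[(w+\eta y)g-y\bar y\,\partial_yg]. \tag{3.7}$$
Equation (3.6) is integration by parts in $x$. Equation (3.7) follows by integrating $\partial_y[y\bar y^{1+\delta}g(-\Delta)^{-w}/\Delta]$ and using (3.5).

Set $\varpi=2E\cdot p_2$ and $X=(x\Sigma\hat Q+\bar x\hat Q\Sigma)\hat L\hat M'$. The $V$ vertex diagram $\mathcal V$ and the two parts $\mathcal D_1,\mathcal D_2$ of the box that arise from (3.3) are
$$\begin{aligned}
\mathcal V&=(c/t)\,U\big[\bar v\Sigma\hat M\hat L\hat Qu\big]+\text{a multiple of }\mathcal T_1,\\
\mathcal D_1&=c\,J_2\big[y\varpi\,\bar v\hat M\hat L\hat Qu\big]-c\,J_1\big[\bar v(\eta\hat E\hat L\hat Q+\hat M\hat L\hat E-\eta^2y\varpi\hat L)u\big],\\
\mathcal D_2&=c\theta\,J_2\Big[\langle2|X|1]-\epsilon[1|X|2\rangle\Big]\\
&\quad+c\theta\,J_1\Big[(2\epsilon\bar x-\eta x)\,\bar v\hat L\Sigma u+\big((1+\epsilon^2)\bar x-\epsilon\eta x\big)\,\bar v\Sigma\hat Lu\Big].
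\end{aligned} \tag{3.8}$$
The coefficients of $p_2$ in $M$ and $M'$ are $m=\eta y-\sigma\bar y/w$ and $m'=y-(\eta-w)\bar y/w$. Their poles in $w$ will cancel through the relations
$$\theta m'-m=h\equiv\theta-\eta y,\qquad \eta^2y-wm=\varphi\equiv\sigma\bar y+\eta(\eta-w)y .$$

**Positive helicity.** We take $\hat E=|1\rangle[3|+|3]\langle1|$. Then $\Sigma=|3]\langle13\rangle[3|$ and $\varpi=\langle1|2|3]$, and $\mathcal T_1+\mathcal T_2$ equals (2.1) with $\alpha=\beta=1$ and $\gamma=\rho=0$. The longer spinor strings in (3.8) are
$$\begin{aligned}
\bar v\hat M\hat L\hat Qu&=[1|M|5\rangle[6|Q|2\rangle, & \bar v\Sigma\hat M\hat L\hat Qu&=-t\,[3|M|5\rangle[6|Q|2\rangle,\\
\langle2|X|1]&=\bar x\,\nu_+\langle13\rangle[36]\langle5|M'|1], & [1|X|2\rangle&=-xt\,[3|Q|5\rangle[6|Q|2\rangle .
\end{aligned}$$
Let $(i,j)$ denote the choice $|5\rangle=|i\rangle$, $|6]=|j]$. The tree $\mathcal T_1=\langle25\rangle[36]$ vanishes for $(2,3)$, $(2,2)$ and $(3,3)$, so in these components $R_1=\mathcal V+\mathcal D_1+\mathcal D_2$. In units of $c\nu_+$, and of $c\nu_+^2$ in the first row, the three terms are
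$$\begin{array}{c|c|c|c}
 &\mathcal V&\mathcal D_1&\mathcal D_2\\ \hline
(2,3)&-\eta U[1]&\eta J_1[1]-\eta rJ_2[xy]&\epsilon\theta tJ_2[x]\\
(2,2)&-\eta U[B]&\eta J_1[B+xr]-\eta rJ_2[xyB]&\theta tJ_2[rx\bar x+\epsilon xB]\\
(3,3)&-U[\eta t+mr]&J_1[\eta t-\eta^2ry]+srJ_2[ym]&\epsilon\theta tJ_2[xA]
\end{array}$$
We eliminate $U$ with (3.6), apply (3.5), and compare with the same components of (2.1):
$$\begin{aligned}
-\rho_1&=c\,\tau tJ_2[x],\\
-\gamma_1-(s+r)\rho_1&=c\,tJ_2[\tau xB+\theta rx\bar x],\\
\alpha_1-(t+r)\rho_1&=c\,\big(\tau tJ_2[xA]-rJ_1[\varphi]\big).
\end{aligned} \tag{3.9}$$

**Negative helicity.** We take $\hat E=|3\rangle[1|+|1]\langle3|$, so that $\Sigma=|3\rangle[13]\langle3|$ and $\varpi=\langle3|2|1]$. Now $\bar v\hat E=0$, and only the box contributes. The CP image of (2.1), normalised so that $\mathcal T_1+\mathcal T_2$ again has $\alpha=\beta=1$, is
$$\mathcal A^-=\frac{[16]}{[32]}\Big(\langle5|2|1]\alpha_-+\langle5|3|1]\beta_-\Big)-\frac{[26]\langle23\rangle\langle5|3|1]}{\langle13\rangle[32]}\gamma_--\nu_-\langle5|q|6]\rho_-,\qquad \nu_-=\frac{[13]\varpi}{[32]} .$$
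Here
$$\langle2|X|1]=x\langle23\rangle[13]\langle3|Q|6]\langle5|M'|1],\qquad [1|X|2\rangle=\bar xy\varpi[13]\langle35\rangle[6|Q|2\rangle .$$
In units of $cr\nu_-$, and of $cr\nu_-\varpi$ in the first row, we obtain
$$\begin{array}{c|c|c}
 &\mathcal D_1&\mathcal D_2\\ \hline
(3,1)&-J_2[xym]&\theta J_2[xym']\\
(3,3)&sJ_2[ym]-J_1[m+\eta^2y]&\theta J_2[xAm']\\
(1,1)&-J_2[xy(\eta xt+ms)]&\theta J_2[xy(xt+\epsilon\bar xt+m's)]\\
(2,2)&\eta J_1[x]-\eta J_2[xyB]&\theta J_2[\epsilon\bar xyB-x^2t]-\theta J_1[2\epsilon\bar x-\eta x]
\end{array}$$
The last row is kept for a check. With $\chi=(\theta-\eta)x+\epsilon\theta\bar x$, the first three give
$$\begin{aligned}
-\rho_-&=cr\,J_2[xyh],\\
\alpha_--(t+r)\rho_-&=cr\,\big(J_2[xAh]-J_1[\varphi]\big),\\
-\gamma_--(s+t)\rho_-&=cr\,J_2[xy(sh+t\chi)].
\end{aligned} \tag{3.10}$$

## 4. All-loop helicity amplitudes

We solve (3.9) and (3.10), using $\theta-\tau=1-w$, $h-\chi=\eta\bar y+(1-w)\bar x$ and, for $\alpha_1$, equation (3.7). The result is
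$$\alpha_1=-cr\,J_1[\sigma+w\tau-\epsilon\eta y],\qquad \gamma_1=-c(1-w)\,rt\,J_2[x\bar x],\qquad \rho_1=-c\tau t\,J_2[x], \tag{4.1}$$
$$\alpha_-=cr\big(tJ_2[x\bar yh]-J_1[\varphi]\big),\quad \gamma_-=c\,rt\,J_2\big[xy(\eta\bar y+(1-w)\bar x)\big],\quad \rho_-=-cr\,J_2[xyh]. \tag{4.2}$$
The coefficients $\beta_1$ and $\beta_-$ follow from (2.2), and $R_2$ is $(\alpha_-,\beta_-,\gamma_-)$ with $t\leftrightarrow r$. Together with (3.1), (3.2) and (3.4), these formulae give the bare amplitudes for all $n$, exactly in $\epsilon$.

For $s,t,r<0$ we have $|\Delta|\ge{\rm const}\cdot(x+y)$, and every argument of $J_2$ above contains a factor $x$. The integrals therefore converge absolutely and locally uniformly for ${\rm Re}\,w<1$ and ${\rm Re}\,\delta>-1$. It follows that $R_1$ and $R_2$ are jointly analytic at $\epsilon=w=0$, and all poles reside in $F$.

As shown below, the finite remainders need $R_j$ only at $\epsilon=0$. Define
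$$\Phi(w,z)=-\int_0^1dx\,x^{-1-w}\ln(1-zx)=\sum_{k\ge0}w^k\,{\rm Li}_{k+2}(z)$$
and, with $z_s=1-q^2/s$ and $z_t=1-q^2/t$,
$$\begin{aligned}
\mathcal B&=\Phi(w,z_s)+\Phi(-w,z_t)+\frac1{w^2}\left[\Big(\frac ts\Big)^w\frac{\pi w}{\sin\pi w}-1-w\ln\frac ts\right],\\
f_s&=\int_0^1\frac{dx\,x^{-w}}{\bar xs+xq^2}=\sum_{k\ge0}\frac{w^k\,{\rm Li}_{k+1}(z_s)}{s-q^2},\qquad g_s=\frac{1-(1-w)q^2f_s}{s-q^2},\\
f_t&=\int_0^1\frac{dx\,x^{w}}{\bar xt+xq^2}=\sum_{k\ge0}\frac{(-w)^k\,{\rm Li}_{k+1}(z_t)}{t-q^2},\qquad g_t=\frac{1-(1+w)q^2f_t}{t-q^2},\\
\mathcal K&=-\frac{\mathcal B}{r^2}-\frac{f_s+f_t}{r}.
\end{aligned} \tag{4.3}$$
Appendix A shows that at $\epsilon=0$ each helicity coefficient takes the form
$$\frac{(-t)^{-w}}{(1-w)(2-w)}\,\mathcal P(w), \tag{4.4}$$
with
$$\boxed{\begin{aligned}
\mathcal P_{\alpha_1}&=2\mathcal B,\qquad \mathcal P_{\beta_1}=2\mathcal B+2q^2f_s+rg_s,\qquad \mathcal P_{\gamma_1}=-rg_s,\\
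\mathcal P_{\alpha_-}&=-2(t+r)^2\mathcal K+(1-w)(t+r)f_s-\big(2r+(1+w)t\big)f_t+tg_t,\\
\mathcal P_{\beta_-}&=2\big(s(t+r)+q^2r\big)\mathcal K-(1-w)(s+q^2)f_s-\big(2r+(1+w)t\big)f_t+tg_s+2,\\
\mathcal P_{\gamma_-}&=t\,\big(2q^2\mathcal K-g_s-g_t\big).
\end{aligned}} \tag{4.5}$$
The scattering region is reached by moving $s$ through the upper half-plane at fixed $t,r<0$. There $0<z_s<1$, $z_t=1+q^2/|t|+i0$ and $\ln(t/s)=\ln|t/s|+i\pi$.

**Renormalisation.** At leading order in $N_F$, the $\overline{\rm MS}$ coupling is defined by $a_0=a\mu^{2\epsilon}/(1+ab/\epsilon)$. Inserting this in (3.1) and collecting powers of $a$ gives
$$\Omega^{(n)}=C_F\Big(\frac b\epsilon\Big)^{n-1}\sum_{j=1}^n(-1)^{n-j}\binom{n-1}{j-1}H(\epsilon,j\epsilon),\qquad H=e^{\epsilon\gamma_E}D^{w/\epsilon-1}\mu^{2w}\,\widetilde\Omega . \tag{4.6}$$
Apart from the factor $C_Fb^{n-1}$, this is the $(n-1)$-th difference quotient of $H$ in $w$ with step $\epsilon$. On the part of $H$ that is analytic at the origin, it tends to $\partial_w^{n-1}$ as $\epsilon\to0$.

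The form-factor part of $H$ is $\Omega^{(0)}G/w^2$, where
$$G(\epsilon,w)=w^2e^{\epsilon\gamma_E}D^{w/\epsilon-1}\mu^{2w}F=G_0(\epsilon)+wG_1(\epsilon)+\mathcal O(w^2)$$
is analytic. The binomial sums of $1/j$ and $1/j^2$ in (4.6) are $(-1)^{n-1}/n$ and $(-1)^{n-1}S_1(n)/n$, with $S_1(n)=\sum_{i\le n}1/i$. All poles of $\Omega^{(n)}$ are therefore contained in $C_Fb^{n-1}Y_n\Omega^{(0)}$, where
$$Y_n=\frac{(-1)^{n-1}}{n}\,\frac{S_1(n)G_0+\epsilon G_1}{\epsilon^{n+1}} . \tag{4.7}$$

We subtract the infrared poles minimally [15]. Products of lower-loop terms have at most $n-2$ powers of $N_F$, so the subtraction simply discards the poles. The finite remainder is
$$\boxed{\;\Omega^{(n),\rm finite}=C_F\,b^{\,n-1}\Big(F_n\,\Omega^{(0)}+e_1R_1^{(n)}+e_2R_2^{(n)}\Big).\;} \tag{4.8}$$
Writing $[x^k]$ for the coefficient of $x^k$, we have
$$F_n=[\epsilon^0]\,Y_n+(n-1)!\,[w^{n+1}]\,G(0,w),\qquad R_j^{(n)}=\partial_w^{n-1}\Big[(e^{5/3}\mu^2)^wR_j(0,w)\Big]_{w=0}. \tag{4.9}$$
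Other subtraction schemes, including that of [2], change only $F_n$.

Let $\mathcal P=\sum_k\mathcal P_kw^k$ and $\lambda=\tfrac53+\ln(-\mu^2/t)$, with $t\leftrightarrow r$ understood in class 2. Then each helicity coefficient is
$$R^{(n)}=(n-1)!\sum_{i+j+k=n-1}\big(1-2^{-i-1}\big)\frac{\lambda^j}{j!}\,\mathcal P_k . \tag{4.10}$$
The $\mathcal P_k$ can be read off from (4.3) and (4.5). In particular, the $n$-loop result has weight at most $n+1$ and contains only logarithms, zeta values and ${\rm Li}_k(1-q^2/s_{ij})$.

At four loops, for example,
$$R^{(4)}=3\mathcal P_3+\Big(3\lambda+\frac92\Big)\mathcal P_2+\Big(\frac32\lambda^2+\frac92\lambda+\frac{21}4\Big)\mathcal P_1+\Big(\frac12\lambda^3+\frac94\lambda^2+\frac{21}4\lambda+\frac{45}8\Big)\mathcal P_0 ,$$
and the highest-weight function needed is
$$[w^3]\,\mathcal B={\rm Li}_5(z_s)-{\rm Li}_5(z_t)+\frac1{120}\ln^5\frac ts+\frac{\zeta_2}6\ln^3\frac ts+\frac{7\zeta_4}4\ln\frac ts .$$

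**Large orders.** By (3.4) and (4.3)–(4.5), $\widetilde\Omega(0,w)$ is meromorphic with poles only at integer $w$. The pole at $w=-1$ is at most simple. Near $w=1$,
$$F\simeq\frac{2}{s(1-w)^2},\qquad \mathcal B\simeq-\frac{r}{s(1-w)},\qquad f_s\simeq\frac1{s(1-w)},$$
while $\mathcal K$, $f_t$, $g_s$ and $g_t$ are regular. Only $F$, $\alpha_1$ and $\beta_1$ therefore have double poles there. The term $[\epsilon^0]Y_n$ grows at most geometrically, and so
$$\Omega^{(n),\rm finite}=C_F\,b^{\,n-1}\,n!\;\frac{2e^{5/3}\mu^2}{s}\left[\Omega^{(0)}+e_1\Big(\frac rt,\,-\frac{s+t}{t},\,0\Big)+\mathcal O\Big(\frac1n\Big)\right]. \tag{4.11}$$
There is no singularity at $w=1/2$, so the bubble chain has no renormalon corresponding to a linear power correction.

## 5. Checks on the result

1. **One loop.** At $w=0$ we compared (4.5) with the six coefficients $a_\Omega^{(1)}$, $a_\Omega^{(2)}$ in Appendix A of [2], where $u=-t/s$ and $v=q^2/s$. The form factor contributes $-4$ in that scheme, so $R_j^{(1)}$ must equal $a_\Omega^{(j)}+4\Omega_j^{(0)}$, with $\Omega_1^{(0)}=(0,1,0)$ and $\Omega_2^{(0)}=(1,0,0)$. All six agree. For instance,
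$$\gamma_1^{(1)}=-\frac{rg_s}{2}=\frac{(1-u-v)(1-v+v\ln v)}{2(1-v)^2}.$$

2. **Current conservation for all $\epsilon$ and $w$.** The rows $(1,1)$, $(2,2)$ and $(3,3)$ of the second table must add up to zero, and the row $(2,2)$ was not used in the derivation. The three rows sum to
$$J_2\big[x\bar xAh+\Delta(xh+\chi-\theta x)-tx\bar y\chi\big]+J_1\big[\eta x-\varphi-\theta(2\epsilon\bar x-\eta x)\big].$$
Equations (3.5)–(3.7) turn this into $J_1$ of the polynomial
$$(1-2x)h+(1+w)(xh+\chi-\theta x)-(w+\eta y)\chi+\eta x-\varphi-\theta(2\epsilon\bar x-\eta x),$$
which vanishes identically.

3. **Infrared poles.** For $\mu^2=-s$,
$$\begin{aligned}
G_0&=-1+\tfrac53\epsilon+\tfrac13\epsilon^2+\big(\tfrac13-2\zeta_3\big)\epsilon^3+\dots,\\
G_1&=-\tfrac{19}6+\big(\tfrac{47}{36}+\tfrac32\zeta_2\big)\epsilon+\big(\tfrac{2021}{648}-\tfrac52\zeta_2+\tfrac{10}3\zeta_3\big)\epsilon^2+\dots
\end{aligned}$$
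By (4.7), the three-loop single pole is $\Omega^{(0)}\gamma_2^q/(3\epsilon)$ with
$$\gamma_2^q=C_FN_F^2\Big(\frac{2417}{5832}-\frac{5\pi^2}{108}-\frac{\zeta_3}{27}\Big).$$
This is the $N_F^2$ term of the quark anomalous dimension quoted in eq. (33) of [7].

4. **Bose symmetry.** As $q^2\to0$, the logarithms of $q^2$ cancel in (4.5) for every $w$. The diphoton amplitude with equal helicities is then proportional to
$$\gamma_1+\gamma_2=\frac{t(-r)^{-w}-r(-t)^{-w}}{s(1-w)(2-w)} .$$
It is odd under $t\leftrightarrow r$, as Bose symmetry requires [5]. This relates the two separate helicity calculations at all loop orders.

5. **Two loops.** The other diphoton amplitude is the tree amplitude times $\alpha$. Set $q^2=0$, $\mu^2=s$, $t=-\xi s$, $l_1=\ln\xi$ and $l_2=\ln\bar\xi$. For unit charges, (4.8) gives
$$\begin{aligned}
\frac{{\rm Re}\,\alpha^{(2),\rm finite}}{C_Fb}={}&-\frac{4085}{432}+\frac{91\pi^2}{72}-\frac{\zeta_3}6+\frac{l_1^3-2\pi^2l_1}{6}+\frac{l_2^3-2\pi^2l_2}{6\xi^2}+\Big(\frac{19}6-l_1\Big)\frac{l_1^2}2\\
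&+\Big(\frac{19}6-l_2\Big)\Big(\frac{l_2^2}{2\xi^2}+\frac{l_2}\xi+\frac{l_2+1}2\Big)-\frac{l_2}2-\Big(1+\frac2\xi\Big)\zeta_2 .
\end{aligned}$$
The diphoton point in Table I of [9] has the Born value $8(\xi/\bar\xi+\bar\xi/\xi)=22.063$, so $\xi=0.30045$. The expression above equals $9.598$ at $\xi$ and $4.458$ at $\bar\xi$. We average these with the Born weights $\xi^2:\bar\xi^2$ and multiply by the normalisation factor $-16/3$. The result is $-28.045$, which is the reference value listed there.

## 6. Conclusions and Outlook

We have obtained the $C_FN_F^{\,n-1}$ terms of the helicity amplitudes for $q\bar q\to W^\pm\gamma$ and $q\bar q\to Z^0\gamma$ at every loop order. Subtracting the quark form factor leaves two finite, gauge-invariant remainders. These are two-fold Euler integrals in $d$ dimensions and generate only classical polylogarithms in four.

The formulae fix one colour structure of any future calculation at three or more loops, to all orders in $\epsilon$. They cannot replace such a calculation, because terms with fewer powers of $N_F$ are not suppressed for $N_F=5$. The singlet term of $Z^0\gamma$ production and the next order in $1/N_F$ require two-loop integrals with two non-integer propagator powers, and remain open.

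## Appendix A. The integrals in four dimensions

We set $\epsilon=0$, so that $\delta=w$, $\tau=1$, $h=\varphi=2-w-y$ and $c=1/((1-w)(2-w))$. A common factor $(-t)^{-w}$ is omitted from all integrals.

With $C=\bar xs+xq^2$ we have $\partial_y(-\bar y/\Delta)=C/\Delta^2$. The $y$ integral in $J_2[g(x)]$ is therefore elementary, and
$$tJ_2[x]=f_s,\qquad (1-w)\,tJ_2[x\bar x]=g_s .$$
In $U$ we substitute $z=\bar yt/(\bar yt+yq^2)$ and find
$$U[1]=f_t,\qquad U[\bar y]=q^2\int_0^1\frac{dz\,z^{1+w}}{(\bar zt+zq^2)^2}=g_t .$$

In $J\equiv J_1[1]$ we trade $y$ for $\kappa=\Delta/(t\bar y)\in(x,\infty)$. Then $dy/\Delta=d\kappa/[\kappa(B+\kappa t)]$, and the $x$ integration gives
$$rJ=\int_0^\infty\frac{d\kappa}{\kappa^{1+w}}\,\ln\frac{s+\kappa t+r\min(1,\kappa)}{s+\kappa t}.$$
Splitting the range at $\kappa=1$ and inverting $\kappa$ in the second part, we obtain
$$rJ=-\Phi(w,z_s)-\Phi(-w,z_t)+\Phi(w,-t/s)+\Phi(-w,-s/t).$$
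The same splitting of $\int_0^\infty d\kappa\,\kappa^{-1-w}\ln(1+\xi\kappa)=\pi\xi^w/(w\sin\pi w)$, valid for $0<w<1$, shows that
$$\Phi(w,-\xi)+\Phi(-w,-1/\xi)=\frac1{w^2}\Big[1+w\ln\xi-\xi^w\frac{\pi w}{\sin\pi w}\Big].$$
Hence $rJ=-\mathcal B$.

The other integrals follow algebraically:
$$\begin{aligned}
rJ_2[xy]&=J-f_s-f_t=r\mathcal K &&\text{from (3.6), } g=1,\\
J_1[y]&=f_s-t\mathcal K-wJ &&\text{from (3.7), } g=1,\\
rJ_2[xy^2]&=J_1[y]-t\mathcal K-f_t+g_t &&\text{from (3.6), } g=y,\\
(1-w)J_1[x]&=f_t-s\mathcal K &&\text{from (3.5) and (3.6), } g=x,\\
rJ_2[x\bar xy]&=J-2J_1[x]-g_s/(1-w) &&\text{from (3.6), } g=\bar x .
\end{aligned}$$
Inserting these in (4.1) and (4.2) gives the $\alpha$ and $\gamma$ entries of (4.5), together with
$$\mathcal P_{\rho_1}=-f_s,\qquad \mathcal P_{\rho_-}=-2(t+r)\mathcal K+(1-w)f_s-(1+w)f_t+g_t .$$
The $\beta$ entries then follow from (2.2) and the definition of $g_t$.

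## Appendix B. Top-quark loops

By the classification in Section 3, a top quark enters the two-loop $W^\pm\gamma$ amplitude only through the gluon self-energy. We subtract this at zero momentum, so that $\alpha_s$ is the five-flavour coupling. With $\kappa=-k^2$, the gluon propagator is multiplied by $a\,\Pi(\kappa)$, where
$$\Pi(\kappa)=4T_R\int_0^1dz\,z\bar z\,\ln\Big(1+\frac{z\bar z\kappa}{m_t^2}\Big)=\int_{{\rm Re}\,w=-1/2}\frac{dw}{2\pi i}\,\kappa^{-w}\,\widetilde\Pi(w),$$
$$\widetilde\Pi(w)=4T_R\,m_t^{2w}\,\frac{\pi}{w\sin\pi w}\,\frac{\Gamma(2-w)^2}{\Gamma(4-2w)} .$$

The wave-function renormalisation of the external quarks must now be kept. After angular integration its integrand is a constant times $d\kappa/\kappa$, multiplied by the propagator factor. By the Ward identity it cancels the leading large-$\kappa$ term of the other diagrams.

With the factor $\kappa^{-w}$, the summed integrand is therefore integrable in four dimensions for $-1<{\rm Re}\,w<0$. Its integral is $\widetilde\Omega(0,w)$, since the added term is a pure power, which the analytic continuation of Section 3 sets to zero. Superposing the powers gives the complete two-loop top-quark contribution,
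$$\Omega^{(2),\rm top}_{W^\pm}=C_F\int_{{\rm Re}\,w=-1/2}\frac{dw}{2\pi i}\;\widetilde\Pi(w)\,\Big[F\,\Omega^{(0)}+e_1R_1+e_2R_2\Big]_{\epsilon=0}, \tag{B.1}$$
with $R_j$ from (4.4) and (4.5). On the contour the bracket grows at most like a power of $|w|$, also in the scattering region, while $\widetilde\Pi$ falls like $e^{-\pi|{\rm Im}\,w|}$. The integral thus converges both below and above the $t\bar t$ threshold. For $Z^0\gamma$ production, (B.1) is the non-singlet part.

The poles to the left of the contour generate the large-mass expansion. For the form-factor term, the pole at $w=-1$ gives
$$\frac{2}{45}\,C_FT_R\,\frac{s}{m_t^2}\Big(\ln\frac{m_t^2}{-s}+\frac{22}5\Big)\,\Omega^{(0)},$$
in agreement with the known heavy-quark correction [16].

A longer renormalised chain with at least one massive bubble also vanishes like $\kappa$ at the origin, up to logarithms, and grows only logarithmically. Equation (B.1) applies to it with $\widetilde\Pi$ replaced by the Mellin transform of the chain.

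## Appendix C. Helicity amplitudes for $q\bar q\to Vg$ and $qg\to Vq$

Replace the photon by a gluon and consider non-singlet $n$-loop diagrams with $n-1$ quark loops. If the gluon is attached to the open quark line, the colour factor relative to the tree is $C_F$ or $C_F-N/2$. Both contain the term $-1/(2N)$.

If the gluon is attached to the chain, the colour factor is proportional to $N$, because the $d^{abc}$ part of a quark triangle vanishes by Furry's theorem. The $N_F^{\,n-1}/N$ term of the bare $Vq\bar qg$ amplitude is therefore (3.1) with
$$C_F\to-\frac1{2N},\qquad e_1=e_2=1,\qquad \Omega^{(0)}=(1,1,0).$$
This extends one colour layer of [3, 7] to all loop orders. The crossed channels follow by continuing the invariants with $s_{ij}\to s_{ij}+i0$.
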